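\documentclass[12pt,a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}

\def\oM{{\overline{\cal M}}}
\def\DR{{\rm DR}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cD{{\cal D}}
\def\la{\langle}
\def\ra{\rangle}
\def\qed{{\hfill $\square$}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{notation}[proposition]{Notation}
}

\title{Quadratic double ramification integrals\\ with arbitrary $\psi$-classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We compute the integral of any monomial in $\psi$-classes against the product of $\lambda_g$ and two double ramification cycles, for every genus and every number of marked points. Closed formulas were previously available for three marked points, and for a $\psi$-class at one point where both ramification indices vanish. More generally, we evaluate all $\lambda_g$-integrals of $\psi$-classes and arbitrary powers of two theta classes. For one $\psi$-class the answer is an integral over the configurations of points on a circle. For several $\psi$-classes it is a sum over trees.
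\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Double ramification cycles and theta classes}

Let $a=(a_1,\dots,a_n)$ be an integer vector with zero sum. The double ramification cycle $\DR_g(a)\in H^{2g}(\oM_{g,n})$ is the image of the virtual class of the space of rubber maps to the projective line with zeros and poles of orders~$a_i$. Cohomology is taken with real coefficients. We will always multiply this cycle by the top Chern class $\lambda_g$ of the Hodge bundle, and it can then be replaced by a power of a divisor class.

\begin{notation}
For $I\subset\{1,\dots,n\}$ we write $a_I=\sum_{i\in I}a_i$. We denote by $\delta_{h,I}=\delta_{g-h,I^c}$ the divisor of curves with a separating node that cuts off a part of genus~$h$ carrying the marked points from~$I$.
\end{notation}

\begin{definition}
For two vectors $a,c\in\R^n$ with zero sums we let
$$
\la a,c\ra=\sum_{i=1}^n a_ic_i\,\psi_i-\sum a_Ic_I\,\delta_{h,I},
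$$
where each separating divisor occurs once in the second sum. The {\em theta class} of~$a$ is $\Theta(a)=\frac12\la a,a\ra$.
\end{definition}

It is known that
\begin{equation}\label{Eq:Hain}
\lambda_g\,\DR_g(a)=\lambda_g\,\frac{\Theta(a)^g}{g!},\qquad
\lambda_g\,\Theta(a)^{g+1}=0 .
\end{equation}
See~\cite{Hain,GruZak}; the two equalities also follow from~\cite{JPPZ} and~\cite{ClaJan}, respectively. We use the first one to define $\lambda_g\DR_g(a)$ for real vectors~$a$.

The integrals of $\psi$-classes against $\lambda_g$ were found by Faber and Pandharipande~\cite{FabPan1,FabPan2}, and those against one DR-cycle by Buryak, Shadrin, Spitz and Zvonkine~\cite{BSSZ}. Curve counting on toric surfaces and the noncommutative KdV hierarchy both lead to integrals with $\lambda_g$ and {\em two} DR-cycles.

\paragraph{Problem.} For $d_1+\dots+d_n=n-3$, evaluate the quadratic double ramification integral
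$$
\int_{\oM_{g,n}}\lambda_g\,\DR_g(a)\,\DR_g(b)\,\psi_1^{d_1}\cdots\psi_n^{d_n}.
$$

\bigskip

Buryak and Rossi~\cite{BurRos2} solved the case $n=3$, where there are no $\psi$-classes. Their formula is equivalent to the vertex formula in Bousseau's refined correspondence theorem~\cite{Bousseau}. The case of a single $\psi$-class at a point with $a_i=b_i=0$ is governed by the noncommutative KdV hierarchy~\cite{BurRos2} and was evaluated by Kennedy-Hunt, Shafi and Urundolil Kumaran~\cite{KSU}. We know of no earlier closed formula with $\psi$-classes at points with non-zero indices.

Theorems~\ref{Thm:1} and~\ref{Thm:2} solve the problem in full. Theorems~\ref{Thm:3} and~\ref{Thm:4} solve the larger problem in which the two DR-cycles are replaced by any two powers $\Theta(a)^j$ and $\Theta(b)^k$.

\begin{notation}
We combine $a$ and $b$ into plane vectors $v_i=(a_i,b_i)$ and write
$$
v_i\wedge v_j=a_ib_j-a_jb_i,\qquad v_i\cdot v_j=a_ia_j+b_ib_j .
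$$
For distinct points $\tau_1,\dots,\tau_m$ of the circle $\R/\Z$ and $i\ne j$ we let
$$
\beta_{ij}=\{\tau_i-\tau_j\}-\tfrac12=-\beta_{ji},
$$
where $\{\cdot\}$ is the fractional part. We set
$$
U(v_1,\dots,v_m)=\int_{(\R/\Z)^m}\exp\Bigl(\sum_{i<j}(v_i\wedge v_j)\,\beta_{ij}\Bigr)\,d\tau_1\cdots d\tau_m .
$$
\end{notation}

When only one point carries a $\psi$-class, we number the marked points $0,1,\dots,m$, and it is understood that $v_0=-(v_1+\dots+v_m)$.

\begin{theorem}\label{Thm:1}
For $m\ge2$ we have
$$
\sum_{g\ge0}\int_{\oM_{g,m+1}}\lambda_g\,\DR_g(a)\,\DR_g(b)\,\psi_0^{m-2}=U(v_1,\dots,v_m),
$$
the genus~$g$ term being the part of degree $4g$ in the vectors~$v_i$. Moreover,
$$
U(v_1,\dots,v_m)=\sum_{\substack{\sigma\in S_m\\ \sigma(1)=1}}\;\prod_{k=1}^{m-1}
\frac{2\sinh\bigl(\frac12\,p_k\wedge v_{\sigma(k+1)}\bigr)}{p_k\wedge p_m},
$$
where $p_k=v_{\sigma(1)}+\dots+v_{\sigma(k)}$.
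\end{theorem}

\begin{example}
In genus~1 the integral equals $\frac1{24}\sum_{1\le i<j\le m}(v_i\wedge v_j)^2$. For $g=2$ and $m=3$ let $x=v_1\wedge v_2$, $y=v_2\wedge v_3$, $w=v_3\wedge v_1$. Then the integral equals
$$
\frac{x^4+y^4+w^4}{1920}+\frac{x^2y^2+y^2w^2+w^2x^2}{576}-\frac{xyw\,(x+y+w)}{720}.
$$
\end{example}

\subsection{Several $\psi$-classes}\label{Ssec:several}

Let $v_1+\dots+v_n=0$, and let $T$ be a tree with vertices $1,\dots,n$.

\begin{itemize}
\item We write $i\sim j$ if $i$ and $j$ are joined by an edge, and denote by $m_i$ the valency of~$i$.
\item Erasing the edge $\{i,j\}$ cuts $T$ in two. We denote by $v_{ij}=(a_{ij},b_{ij})$ the sum of the vectors $v_k$ over the part that contains~$j$.
\end{itemize}
Thus $v_{ji}=-v_{ij}$ and $v_i+\sum_{j\sim i}v_{ij}=0$.

\begin{theorem}\label{Thm:2}
Let $n\ge3$ and $d_1+\dots+d_n=n-3$. The integral
$$
\int_{\oM_{g,n}}\lambda_g\,\DR_g(a)\,\DR_g(b)\,\psi_1^{d_1}\cdots\psi_n^{d_n}
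$$
is the coefficient of $z_1^{d_1}\cdots z_n^{d_n}$ in the part of degree $4g$, with respect to $v_1,\dots,v_n$, of
$$
\sum_T\;\prod_{\substack{i\sim j\\ i<j}}\frac{a_{ji}}{a_i/z_i-a_j/z_j}\;\prod_{i=1}^n z_i^{m_i-2}\,U\bigl((v_{ij})_{j\sim i}\bigr).
$$
The sum runs over all trees with vertices $1,\dots,n$.
\end{theorem}

\begin{remark}
The individual terms have poles, and they treat $a$ and $b$ differently. The proof shows that the part of degree $4g$ of the sum is a polynomial in all variables, symmetric under the exchange of $a$ and~$b$.
\end{remark}

\begin{example}
For $g=1$ and $n=5$ one obtains
$$
\int_{\oM_{1,5}}\lambda_1\DR_1(a)\DR_1(b)\,\psi_1\psi_2
=\frac1{24}\sum_{\substack{j,k\in\{3,4,5\}\\ j\ne k}}
\Bigl[\bigl((v_1+v_j)\wedge v_k\bigr)^2+(v_j\wedge v_k)^2\Bigr].
$$
\end{example}

\subsection{Arbitrary powers of the theta classes}

\begin{notation}
For $n\ge2$ we let
$$
F_g(v_1,\dots,v_n;z_1,\dots,z_n)=\int_{\oM_{g,n}}\frac{\lambda_g\,e^{\Theta(a)+\Theta(b)}}{\prod_i(1-z_i\psi_i)} .
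$$
In the unstable case we put $F_0(v,-v;z_1,z_2)=1/(z_1+z_2)$. For $m\ge1$ we let
$$
V_g(v_1,\dots,v_m;z)=F_g(v_0,v_1,\dots,v_m;z,0,\dots,0).
$$
\end{notation}

The function $F_g$ is homogeneous of degree $2g-3+n$ if $\deg z_i=1$ and $\deg v_i=\frac12$, so nothing is lost by summing over~$g$. Its part of degree $2j$ in~$a$ and $2k$ in~$b$ contains the integrals of $\lambda_g\Theta(a)^j\Theta(b)^k$ against all monomials in $\psi$-classes.

The two functions
$$
c(\beta)=\frac1z-\frac{\cos z\beta}{2\sin(z/2)},\qquad s(\beta)=\frac{\sin z\beta}{2\sin(z/2)}
$$
are power series in $z$ whose coefficients are polynomials in~$\beta$.

\begin{theorem}\label{Thm:3}
For $m\ge1$ we have
$$
\sum_{g\ge0}V_g(v_1,\dots,v_m;z)=z^{m-2}\,\frac{z/2}{\sin(z/2)}\int_{(\R/\Z)^m}e^{\Psi}\,d\tau_1\cdots d\tau_m,
$$
where
$$
\Psi=\frac12\,c\bigl(\tfrac12\bigr)\sum_{i=1}^m v_i\cdot v_i
+\sum_{1\le i<j\le m}\Bigl[(v_i\cdot v_j)\,c(\beta_{ij})+(v_i\wedge v_j)\,s(\beta_{ij})\Bigr].
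$$
\end{theorem}

For several $\psi$-classes the rational edge factors of Theorem~\ref{Thm:2} become integrals. To each edge $\{i,j\}$ of a tree we attach a real variable $y_{ij}=-y_{ji}$, and we let
$$
v_{ij}(y)=(y_{ij},b_{ij}),\qquad a_i(y)=-\sum_{j\sim i}y_{ij}.
$$

\begin{theorem}\label{Thm:4}
For $n\ge2$ and $z_1,\dots,z_n>0$ we have
\begin{multline*}
F_g(v_1,\dots,v_n;z_1,\dots,z_n)
=\sum_T\;\sum_{g_1+\dots+g_n=g}\;\int
\exp\Bigl(\sum_{i=1}^n\frac{a_i^2-a_i(y)^2}{2z_i}\Bigr)\\
\times\prod_{i=1}^n V_{g_i}\bigl((v_{ij}(y))_{j\sim i};z_i\bigr)
\prod_{\substack{i\sim j\\ i<j}}y_{ji}\,dy_{ji},
\end{multline*}
where for each edge with $i<j$ the variable $y_{ji}$ runs from $a_{ji}$ to $+\infty$.
\end{theorem}

\begin{example}\label{Ex:two}
Let $n=2$ and $v_1=-v_2=v$. There is one tree and the integral is elementary:
$$
\sum_{g\ge0}F_g=\frac1{2\sin\frac{z_1+z_2}2}\,
\exp\Biggl(\frac{v\cdot v}2\sum_{i=1}^2\Bigl(\frac1{z_i}-\frac12\cot\frac{z_i}2\Bigr)\Biggr).
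$$
For $\theta=\Theta(1,-1)$ this gives
$$
\int_{\oM_{2,2}}\lambda_2\,\theta\,\psi_1^2=\frac7{2880},\qquad
\int_{\oM_{2,2}}\lambda_2\,\theta\,\psi_1\psi_2=\frac1{360}.
$$
Both values can be checked directly from $\theta=\frac12(\psi_1+\psi_2-\delta_{1,\{1\}})$ and~\cite{FabPan2}.
\end{example}

\begin{remark}
The class $\lambda_ge^{\Theta(a)+\Theta(b)}$ is compatible with forgetting a point with $v_i=0$. It factors on the separating divisors and vanishes on the remaining boundary divisor. Hence Theorems~\ref{Thm:3} and~\ref{Thm:4} determine its intersection number with every tautological class.
\end{remark}

\subsection{Known formulas as particular cases}

If $v_0=0$, the exponent in the definition of~$U$ depends only on the cyclic order of the points~$\tau_i$. Up to a common sign, it is the oriented area of the closed polygon with sides $v_i$ taken in this order. Theorem~\ref{Thm:1} then becomes the formula of~\cite{KSU}, which involves the multiplicities of Blechman and Shustin~\cite{BleShu}. If all the $v_i$ vanish, Theorem~\ref{Thm:3} and Example~\ref{Ex:two} reduce to the $\lambda_g$-formulas of~\cite{FabPan1,FabPan2}. The case $m=2$ of Theorem~\ref{Thm:1} is the formula of~\cite{BurRos2}, which we use as an input.

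The right-hand sides have appeared in physics. The function~$U$ is the kernel of the generalized star products of noncommutative gauge theory~\cite{Liu,MehWis}. Up to normalization, $c$ and~$s$ are the components of the Green function of a closed world line in a constant field~\cite{Schubert}.

Our method depends on the factor~$\lambda_g$. Without it one should replace the product of two DR-cycles by the double-double ramification cycle of~\cite{HoPiSc}, and we do not compute the integrals of $\psi$-classes over that cycle. Nor do we treat three linearly independent ramification vectors.

\section{Theta classes times a $\psi$-class}

\subsection{Plan of proof}

The argument has three steps.
\begin{enumerate}
\item We evaluate the powers of one $\psi$-class on $\lambda_g\DR_g(a)e^{\Theta(b)}$. The splitting formula of~\cite{BSSZ} gives a recursion for these integrals, and we identify it with the divergence theorem for a piecewise linear vector field on $(\R/\Z)^m$.
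\item We lower the power of $\Theta(a)$ by adding marked points and forgetting them. DR-cycles with forgotten points were used in a similar way by Buryak~\cite{Buryak}.
\item We pass to several $\psi$-classes by moving them from one point to another. For DR-cycles this idea comes from~\cite{BSSZ}; for $e^{\Theta(a)}$ it takes the form of a differential equation.
\end{enumerate}

Recall that $\lambda_g$ is preserved by pull-back under forgetful maps. It restricts to $\lambda_h\otimes\lambda_{g-h}$ on $\delta_{h,I}$ and to zero on the divisor of curves with a non-separating node. Besides these facts and~\eqref{Eq:Hain}, we use two published results.

\paragraph{Theorem} (Buryak, Shadrin, Spitz, Zvonkine; \cite[Theorem~4]{BSSZ} multiplied by~$\lambda_g$). For every marked point~$s$ we have
\begin{multline}\label{Eq:BSSZ}
(2g-2+n)\,a_s\psi_s\,\lambda_g\DR_g(a)
=\sum(2g_2-1+|J|)\;a_I\\
\times\lambda_g\,\DR_{g_1}\bigl((a_i)_{i\in I},-a_I\bigr)\boxtimes\DR_{g_2}\bigl((a_j)_{j\in J},-a_J\bigr).
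\end{multline}
The sum runs over the stable splittings $g=g_1+g_2$, $\{1,\dots,n\}=I\sqcup J$ with $s\in I$, and $\boxtimes$ denotes the push-forward under the gluing map.

\bigskip

The formula is stated in~\cite{BSSZ} for integer vectors with $a_s\ne0$. By~\eqref{Eq:Hain} both sides are polynomial in~$a$, so it holds for all real vectors with zero sum.

\paragraph{Theorem} (Buryak, Rossi~\cite{BurRos2}). We have
\begin{equation}\label{Eq:BR}
\int_{\oM_{g,3}}\lambda_g\,\DR_g(a)\,\DR_g(b)=\frac{(a_1b_2-a_2b_1)^{2g}}{2^{2g}\,(2g+1)!}.
\end{equation}

\subsection{Gluing and forgetting}

\begin{lemma}\label{Lem:glue}
Consider a gluing map $\oM_{h,I\cup\{*\}}\times\oM_{g-h,J\cup\{*\}}\to\oM_{g,n}$. Restrict $a$ and $c$ to each factor and give the point~$*$ the weights that make the sums vanish. Then the pull-back of $\la a,c\ra$ is the sum of the corresponding classes on the two factors.

The pull-back of $\la a,c\ra$ under a forgetful map is obtained by giving zero weights to the new point.
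\end{lemma}

\paragraph{Proof.} The self-intersection of $\delta_{h,I}$ contributes $a_Ic_I$ times the sum of the $\psi$-classes at the two points~$*$. Each separating divisor of a factor comes from exactly one separating divisor of $\oM_{g,n}$, and the two have the same coefficient. This proves the first claim.

The second claim follows from $\pi^*\psi_i=\psi_i-\delta_{0,\{i,n+1\}}$ and $\pi^*\delta_{h,I}=\delta_{h,I}+\delta_{h,I\cup\{n+1\}}$. \qed

\bigskip

We denote by $e_i$ the standard basis vectors and by $[w^2]$ the coefficient of~$w^2$.

\begin{lemma}\label{Lem:forget}
Let $\pi\colon\oM_{g,n+1}\to\oM_{g,n}$ be the forgetful map, let $p\le n$, and extend $a$ by $a_{n+1}=0$. For every $j\ge0$ we have
$$
\pi_*\,[w^2]\,\frac{\Theta\bigl(a+w(e_{n+1}-e_p)\bigr)^{j+1}}{(j+1)!}=(g-j)\,\frac{\Theta(a)^j}{j!}.
$$
\end{lemma}

\paragraph{Proof.} Write the theta class on the left as $\pi^*\Theta(a)+wP+w^2Q$. Explicitly,
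$$
P=-a_p\psi_p-\sum a_I\,\delta_{h,I},\qquad
2Q=\psi_{n+1}+\psi_p-\sum\delta_{h,I},
$$
where both sums run over the divisors with $n+1\in I$ and $p\notin I$. Let $x_i=\delta_{0,\{i,n+1\}}$ be the $i$th section of~$\pi$. On a smooth fibre the classes $\psi_p$ and $x_i$ have degree~1, and $\psi_{n+1}$ has degree $2g-2+n$. Hence $P$ has degree~$0$ and $Q$ has degree~$g$.

Now $P$ is the sum of $-\sum_{i\le n}a_ix_i$, a class pulled back from the base, and a combination of components of the preimages of separating divisors. The product of $P$ with a pulled back class has zero push-forward, since $P$ has degree~$0$. So does its product with each of these components. Indeed, by Lemma~\ref{Lem:glue} and the computation just made, $P$ has degree~$0$ on both components of a general fibre over a separating divisor.

Lemma~\ref{Lem:glue} also shows that $P$ restricts to $\la a,e_i-e_p\ra$ on~$x_i$. Therefore
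$$
\pi_*(P^2)=-\sum_ia_i\la a,e_i-e_p\ra=-2\Theta(a).
$$
The left-hand side of the lemma is thus
$$
\frac{\Theta(a)^j}{j!}\,\pi_*Q+\frac{\Theta(a)^{j-1}}{(j-1)!}\,\frac{\pi_*(P^2)}2=(g-j)\frac{\Theta(a)^j}{j!},
$$
where the second summand is absent for $j=0$. \qed

\subsection{Moving a $\psi$-class}

\begin{notation}
By~\eqref{Eq:Hain}, the function $F_g$ has degree at most $2g$ in each of $a$ and~$b$. We denote by $H_g$ its part of degree $2g$ in both. For $n\ge3$ this is the generating function of the integrals in Theorem~\ref{Thm:2}.

For a non-empty proper subset $I$ of the marked points we let
$$
F_g^I=F_g\bigl((v_i)_{i\in I},-v_I;\,(z_i)_{i\in I},0\bigr),
$$
and we define $H_g^I$ in the same way.
\end{notation}

\begin{lemma}\label{Lem:move}
Let $s\ne t$, assume that $z_s,z_t\ne0$, and let $\partial=\partial/\partial a_s-\partial/\partial a_t$. Then
\begin{equation}\label{Eq:moveF}
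\Bigl(\frac{a_s}{z_s}-\frac{a_t}{z_t}-\partial\Bigr)F_g
=\sum_{s\in I,\;t\in J}\;\sum_{g_1+g_2=g}a_I\,F^I_{g_1}F^J_{g_2},
\end{equation}
where $I\sqcup J=\{1,\dots,n\}$ and the unstable terms are included.
\end{lemma}

\paragraph{Proof.} For $(g,n)=(0,2)$ both sides equal $a_s/(z_sz_t)$. In the stable case we use
$$
\partial\,\Theta(a)=\la a,e_s-e_t\ra=a_s\psi_s-a_t\psi_t-\sum_{s\in I,\;t\notin I}a_I\,\delta_{h,I}.
$$
Together with Lemma~\ref{Lem:glue} this gives
$$
\partial F_g=\frac{a_s}{z_s}\bigl(F_g-F_g|_{z_s=0}\bigr)-\frac{a_t}{z_t}\bigl(F_g-F_g|_{z_t=0}\bigr)
-\sum_{\rm stable}a_I\,F^I_{g_1}F^J_{g_2}.
$$
The unstable term with $I=\{s\}$ and $g_1=0$ equals $(a_s/z_s)F_g|_{z_s=0}$. The one with $J=\{t\}$ and $g_2=0$ equals $-(a_t/z_t)F_g|_{z_t=0}$. The lemma follows. \qed

\bigskip

Take the part of~\eqref{Eq:moveF} of degree $2g+1$ in~$a$ and $2g$ in~$b$. The derivative does not contribute, and we get the following relation. It can also be deduced from \cite[Corollary~2.2]{BSSZ}.

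\begin{corollary}\label{Cor:move}
We have
$$
\Bigl(\frac{a_s}{z_s}-\frac{a_t}{z_t}\Bigr)H_g
=\sum_{s\in I,\;t\in J}\;\sum_{g_1+g_2=g}a_I\,H^I_{g_1}H^J_{g_2}.
$$
\end{corollary}

\section{Generating functions for one $\psi$-class}

In this section the indices $i,j,k$ of marked points run from $1$ to~$m$. We let
$$
W_g(v_1,\dots,v_m;z)=\int_{\oM_{g,m+1}}\frac{\lambda_g\,\DR_g(a)\,e^{\Theta(b)}}{1-z\psi_0},
\qquad W=\sum_{g\ge0}W_g,
$$
with the convention $W_0(v_1;z)=1/z$. Thus $W_g$ is the part of $V_g$ of degree $2g$ in~$a$.

\begin{notation}
Let $K(\tau)=\frac12\bigl(\{\tau\}-\frac12\bigr)^2-\frac1{24}$. This is a continuous even function on the circle. We set
$$
A=\sum_{i<j}(v_i\wedge v_j)\,\beta_{ij},
$$
$$
E=\frac12\sum_{i,j}a_ia_jK(\tau_i-\tau_j)=\frac1{24}\sum_ia_i^2+\frac12\sum_{i<j}a_ia_j\Bigl(\beta_{ij}^2-\frac1{12}\Bigr).
$$
\end{notation}

Both Theorem~\ref{Thm:1} and Theorem~\ref{Thm:3} will be deduced from the following formula.

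\begin{proposition}\label{Prop:W}
For $m\ge1$ we have
$$
W(v_1,\dots,v_m;z)=z^{m-2}\int_{(\R/\Z)^m}e^{A+zE}\,d\tau_1\cdots d\tau_m .
$$
\end{proposition}

\subsection{The recursion}

Let $N=a_1+\dots+a_m$ and $\cD=\sum_ia_i\,\partial/\partial a_i$. We denote by $W^{(ij)}$ the series $W$ in $m-1$ vectors, obtained by replacing the two arguments $v_i,v_j$ with the single argument $v_i+v_j$. The next lemma is a form of the recursion of~\cite{BurRos1} for the Hamiltonian densities of the hierarchy studied in~\cite{BurRos2}.

\begin{lemma}\label{Lem:rec}
We have
\begin{equation}\label{Eq:rec}
N(\cD+m-1)W=z\sum_{i<j}(a_i+a_j)\cosh\Bigl(\frac{v_i\wedge v_j}2\Bigr)W^{(ij)}+\frac z{12}\sum_ia_i^3\;W .
\end{equation}
A family of formal power series in $a_1,\dots,a_m$, $m\ge1$, that satisfies~\eqref{Eq:rec} is determined by the constant term of its member with $m=1$.
\end{lemma}

\paragraph{Proof.} For a non-empty set $J\subset\{1,\dots,m\}$ and $(h,|J|)\ne(0,1)$, let $C_h(J)=W_h\bigl((v_j)_{j\in J};0\bigr)$. This integral contains no $\psi$-classes, so it involves the part of degree $2h-2+|J|$ of $\Theta(a)^he^{\Theta(b)}/h!$. There are three cases.
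\begin{itemize}
\item If $|J|\ge3$, the power of $\Theta(b)$ exceeds~$h$, so $C_h(J)=0$ by~\eqref{Eq:Hain}.
\item If $J=\{i,j\}$, then~\eqref{Eq:BR} gives $\sum_h(2h+1)C_h(J)=\cosh(v_i\wedge v_j/2)$.
\item If $J=\{i\}$, both theta classes are multiples of $\theta=\Theta(1,-1)$. Since $\lambda_h\theta^{2h-1}=0$ for $h\ge2$, only $h=1$ contributes. There $\theta=\frac12(\psi_1+\psi_2)$, so $C_1(J)=a_i^2/24$.
\end{itemize}

Let $(g,m)\ne(0,1)$. Take $s=0$ in~\eqref{Eq:BSSZ}, multiply by $e^{\Theta(b)}/(1-z\psi_0)$, and integrate using Lemma~\ref{Lem:glue}. Since $a_0=-N$ and $a_I=-a_J$, we get
\begin{multline*}
N(2g+m-1)\,\frac{W_g-W_g|_{z=0}}z\\
=\sum_{\rm stable}(2h-1+|J|)\,a_J\,C_h(J)\;W_{g-h}\bigl((v_i)_{i\notin J},v_J;z\bigr).
\end{multline*}
When the term with $W_g|_{z=0}$ is moved to the right, it becomes the missing summand with $h=g$ and $J=\{1,\dots,m\}$, because $W_0(v_J;z)=1/z$. We now substitute the values of $C_h(J)$ and use $\cD W_g=2gW_g$. This gives the part of~\eqref{Eq:rec} of degree $2g+1$ in~$a$. For $(g,m)=(0,1)$ this part reads $0=0$.

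For the last claim, consider the component of degree~$d$ of a solution with $m$ arguments. Equation~\eqref{Eq:rec} expresses its product with $N(d+m-1)$ through the solution with $m-1$ arguments and the component of degree $d-2$. The polynomial $N(d+m-1)$ is non-zero unless $m=1$ and $d=0$. \qed

\subsection{Proof of Proposition~\ref{Prop:W}}

Let $\Phi=A+zE$ and $R=\int e^\Phi\,d\tau$. The function $R$ is symmetric in $v_1,\dots,v_m$, and its constant term is~$1$. By Lemma~\ref{Lem:rec}, it suffices to prove that
\begin{equation}\label{Eq:recR}
\Bigl[N(\cD+m-1)-\frac z{12}\sum_ia_i^3\Bigr]R=\sum_{i<j}(a_i+a_j)\cosh\Bigl(\frac{v_i\wedge v_j}2\Bigr)R^{(ij)} .
\end{equation}

\paragraph{Chambers and walls.} The walls $\tau_i=\tau_j$ divide the torus $(\R/\Z)^m$ into chambers, in each of which the $\beta_{ij}$ are affine functions. On the two sides of a general point of the wall $\tau_i=\tau_j$, the function $\beta_{ij}$ has limits $\pm\frac12$. The corresponding limits of $\Phi$ are
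$$
\Phi^{(ij)}\pm\tfrac12\,v_i\wedge v_j ,
$$
where $\Phi^{(ij)}$ is the function $\Phi$ of the configuration in which the two points are merged and carry the vector $v_i+v_j$.

Let $\xi=\sum\xi_i\,\partial/\partial\tau_i$ be a vector field whose coefficients are affine functions of the $\beta_{ij}$. Applying the divergence theorem in each chamber, we get
\begin{equation}\label{Eq:Stokes}
\int\bigl({\rm div}\,\xi+\xi(\Phi)\bigr)e^\Phi\,d\tau
=\sum_{i<j}\int_{\tau_i=\tau_j}\Bigl[(\xi_i-\xi_j)\,e^{\Phi}\Bigr]_{\beta_{ij}=-1/2}^{\beta_{ij}=1/2}.
\end{equation}
Here each wall is identified with $(\R/\Z)^{m-1}$ and carries its standard measure.

\paragraph{The vector field.} We choose
$$
\xi_i=\sum_{k\ne i}a_k\beta_{ik}.
$$
(Up to sign, these are the velocities of the shocks of a sawtooth solution of the inviscid Burgers equation.) In every chamber ${\rm div}\,\xi=(m-1)N$. On the wall $\tau_i=\tau_j$ we have $\xi_i-\xi_j=(a_i+a_j)\beta_{ij}$. So the right-hand side of~\eqref{Eq:Stokes} is the right-hand side of~\eqref{Eq:recR}.

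\paragraph{The derivative of $\Phi$.} For distinct $i,j,k$ let $\varepsilon_{ijk}=\beta_{ij}+\beta_{jk}+\beta_{ki}$. This expression is antisymmetric in its indices and equals $\pm\frac12$, because the three fractional parts add up to 1 or~2. We have
$$
\xi(\beta_{ij})=\xi_i-\xi_j=N\beta_{ij}-\sum_{k\ne i,j}a_k\,\varepsilon_{ijk}.
$$
It follows that
$$
\xi(A)=NA-\sum_{i<j<k}\varepsilon_{ijk}\bigl(a_k\,v_i\wedge v_j+a_i\,v_j\wedge v_k+a_j\,v_k\wedge v_i\bigr)=NA,
$$
since each bracket is a $3\times3$ determinant with two equal rows. Similarly,
$$
\xi(E)=N\sum_{i<j}a_ia_j\beta_{ij}^2-\sum_{i<j<k}a_ia_ja_k\,\varepsilon_{ijk}^2
=2NE-\frac1{12}\sum_ia_i^3 .
$$
The last equality uses $\varepsilon_{ijk}^2=\frac14$ and Newton's identity
$$
\sum_ia_i^3=N\Bigl(\sum_ia_i^2-\sum_{i<j}a_ia_j\Bigr)+3\sum_{i<j<k}a_ia_ja_k .
$$

Finally, $\cD\Phi=A+2zE$, so $\xi(\Phi)=N\,\cD\Phi-\frac z{12}\sum a_i^3$. Thus the left-hand side of~\eqref{Eq:Stokes} is the left-hand side of~\eqref{Eq:recR}. \qed

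\subsection{Proof of Theorem~\ref{Thm:1}}

For dimension reasons, the coefficient of $z^{m-2}$ in $W_g$ involves only the term $\Theta(b)^g/g!$ of the exponential. Hence the first formula of the theorem is the coefficient of $z^{m-2}$ in Proposition~\ref{Prop:W}.

For the second formula we apply~\eqref{Eq:Stokes} with $z=0$ and $\xi=\partial/\partial\tau_1$. This gives
$$
\bigl(v_1\wedge(v_1+\dots+v_m)\bigr)\,U=\sum_{j=2}^m2\sinh\Bigl(\frac{v_1\wedge v_j}2\Bigr)\,U^{(1j)} .
$$
We apply the same equality to each $U^{(1j)}$, with $v_1+v_j$ as the first vector, and continue until one vector is left. Since $U(v)=1$, the result is the stated sum over permutations. \qed

\subsection{Proof of Theorem~\ref{Thm:3}}

\begin{lemma}\label{Lem:VfromW}
We have
$$
V_g(v_1,\dots,v_m;z)=\sum_{l\ge0}\frac1{l!}\,[w_1^2\cdots w_l^2]\;W_g\bigl(v_1,\dots,v_m,(w_1,0),\dots,(w_l,0);z\bigr).
$$
\end{lemma}

\paragraph{Proof.} The terms with $l>g$ vanish, because $W_g$ has degree $2g$ in the first coordinates of its arguments. In particular, the lemma is trivial for $g=0$. For $g\ge1$ let
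$$
L_r(v_1,\dots,v_m)=\int_{\oM_{g,m+1}}\frac{\Theta(a)^r}{r!}\,\frac{\lambda_g\,e^{\Theta(b)}}{1-z\psi_0}.
$$
Then $V_g=L_0+\dots+L_g$ and $W_g=L_g$. We claim that
$$
[w^2]\,L_{r+1}\bigl(v_1,\dots,v_m,(w,0)\bigr)=(g-r)\,L_r(v_1,\dots,v_m).
$$

Let $\pi$ forget the new point, and let $x_0$ be the section given by the point~$0$. For $d\ge1$ we have $\psi_0^d=\pi^*\psi_0^d+x_0\,\pi^*\psi_0^{d-1}$. On $x_0$ the weights $a_0-w$ and $w$ are added together, so the second summand contributes a term independent of~$w$. The first summand gives the claim by Lemma~\ref{Lem:forget} and the projection formula.

Applying the claim $l$ times, we find that the $l$th term of the sum in the lemma is $L_{g-l}$. \qed

\bigskip

We substitute Proposition~\ref{Prop:W} into Lemma~\ref{Lem:VfromW}. Let $\sigma_1,\dots,\sigma_l$ be the positions of the new points on the circle. They increase $\Phi=A+zE$ by
$$
\Phi'=\sum_pw_p\,f(\sigma_p)+\frac z2\sum_{p,q}w_pw_q\,K(\sigma_p-\sigma_q),
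$$
where
$$
f(\sigma)=\sum_i\Bigl[za_i\,K(\sigma-\tau_i)+b_i\bigl(\{\sigma-\tau_i\}-\tfrac12\bigr)\Bigr].
$$
Therefore
\begin{equation}\label{Eq:VY}
\sum_gV_g=z^{m-2}\int e^{\Phi}\,Y\,d\tau,\qquad
Y=\sum_{l\ge0}\frac{z^l}{l!}\int[w_1^2\cdots w_l^2]\,e^{\Phi'}\,d\sigma .
\end{equation}

\paragraph{Paths and cycles.} The coefficient $[w_1^2\cdots w_l^2]e^{\Phi'}$ is a sum over graphs on $l$ labelled vertices, all of valency~2. An edge has weight $zK$, a leg has weight~$f$, and each graph comes with its usual symmetry factor. The connected components are paths with a leg at each end, and cycles.

Counted with symmetry factors, there are $r!/2$ paths and $(r-1)!/2$ cycles on $r\ge1$ given vertices. Denote also by $K$ the operator of convolution with~$K$ on $L^2(\R/\Z)$. The exponential formula gives
$$
\log Y=\sum_{r\ge1}\frac{{\rm tr}\,(z^2K)^r}{2r}+\frac z2\,\bigl(f,(1-z^2K)^{-1}f\bigr).
$$

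\paragraph{Fourier series.} Let $\omega$ run over $2\pi\Z\setminus\{0\}$ and write ${\bf i}=\sqrt{-1}$. We have
$$
K(\sigma)=\sum_\omega\frac{e^{{\bf i}\omega\sigma}}{\omega^2},\qquad
\{\sigma\}-\frac12=\sum_\omega\frac{{\bf i}\,e^{{\bf i}\omega\sigma}}{\omega}.
$$
Thus the cycles contribute to $Y$ the factor
$$
\prod_{\omega>0}\Bigl(1-\frac{z^2}{\omega^2}\Bigr)^{-1}=\frac{z/2}{\sin(z/2)} .
$$
The paths contribute to $\log Y$ the term
$$
\frac z2\sum_{i,j}\sum_\omega\frac{\omega^2}{\omega^2-z^2}
\Bigl(\frac{za_i}{\omega^2}-\frac{{\bf i}\,b_i}\omega\Bigr)
\Bigl(\frac{za_j}{\omega^2}+\frac{{\bf i}\,b_j}\omega\Bigr)e^{{\bf i}\omega(\tau_i-\tau_j)} .
$$
On the other hand,
$$
\Phi=\frac12\sum_{i,j}\sum_\omega\Bigl(\frac{za_ia_j}{\omega^2}+\frac{{\bf i}\;v_i\wedge v_j}\omega\Bigr)e^{{\bf i}\omega(\tau_i-\tau_j)} .
$$
The sum of the last two expressions is
\begin{equation}\label{Eq:Psi}
\frac12\sum_{i,j}\sum_\omega\frac{z\;v_i\cdot v_j+{\bf i}\,\omega\;v_i\wedge v_j}{\omega^2-z^2}\;e^{{\bf i}\omega(\tau_i-\tau_j)} .
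\end{equation}
For $0<\tau<1$ we have the standard expansions
$$
\sum_\omega\frac{z\,e^{{\bf i}\omega\tau}}{\omega^2-z^2}=c\bigl(\tau-\tfrac12\bigr),\qquad
\sum_\omega\frac{{\bf i}\,\omega\,e^{{\bf i}\omega\tau}}{\omega^2-z^2}=s\bigl(\tau-\tfrac12\bigr),
$$
and the first of them also holds at $\tau=0$. Hence~\eqref{Eq:Psi} equals~$\Psi$, and~\eqref{Eq:VY} is the formula of the theorem. \qed

\section{Proofs of Theorems~\ref{Thm:2} and~\ref{Thm:4}}

Both proofs are by induction on the number of points that carry $\psi$-classes. To set up the induction we need trees with legs.

\begin{definition}
Let $S\subset\{1,\dots,n\}$ be non-empty. An {\em $S$-tree} is a tree with vertex set~$S$, together with one leg for each $k\notin S$, attached to one of the vertices.
\end{definition}

Throughout this section $z_k=0$ for $k\notin S$ and $z_i\ne0$ for $i\in S$. The vectors $v_{ij}$ are defined as in Section~\ref{Ssec:several}, the sum being taken over both vertices and legs. The valency $m_i$ now counts both edges and legs. We denote by ${\bf v}_i$ the list of $m_i$ vectors formed by the $v_{ij}$ for $j\sim i$ and by the $v_k$ for the legs $k$ at~$i$.

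We will use the following {\em cutting bijection}. Fix two distinct elements $s,t\in S$. Take an $S$-tree and cut one edge of the path from $s$ to~$t$ into two legs. This produces a splitting $\{1,\dots,n\}=I\sqcup J$ with $s\in I$ and $t\in J$, an $(S\cap I)$-tree for the set $I\cup\{*\}$, and an $(S\cap J)$-tree for the set $J\cup\{*\}$. Every such triple arises exactly once. If the two new legs are given the vectors $-v_I$ and $-v_J$, then the lists ${\bf v}_i$ and the vectors on the remaining edges do not change.

\subsection{Proof of Theorem~\ref{Thm:2}}

The theorem is the case $S=\{1,\dots,n\}$ of the following statement.

\begin{proposition}
Let $n\ge2$ and put $\nu_i=a_i/z_i$ for $i\in S$. Then
$$
\sum_{g\ge0}H_g=\sum_{S\text{-trees}}\;\prod_{\substack{i\sim j\\ i<j}}\frac{a_{ji}}{\nu_i-\nu_j}\;\prod_{i\in S}z_i^{m_i-2}\,U({\bf v}_i).
$$
\end{proposition}

\paragraph{Proof.} Let $|S|=1$. For $n\ge3$ the statement is Theorem~\ref{Thm:1}. For $n=2$ both sides equal $1/z$, since $H_g$ vanishes for $g\ge1$ for dimension reasons.

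Now let $s\ne t$ be two elements of~$S$. We multiply the contribution of each tree by
$$
\nu_s-\nu_t=\sum(\nu_i-\nu_j),
$$
where the sum runs over the edges of the path from $s$ to~$t$, and $i$ is the end closer to~$s$. The factor $a_{ji}/(\nu_i-\nu_j)$ is symmetric in $i$ and~$j$. So the summand $\nu_i-\nu_j$ turns the factor of its edge into $a_{ji}=a_I$.

By the cutting bijection and the induction hypothesis, the right-hand side multiplied by $\nu_s-\nu_t$ equals $\sum a_IH^I_{g_1}H^J_{g_2}$. By Corollary~\ref{Cor:move}, so does the left-hand side multiplied by $\nu_s-\nu_t$. Since $\nu_s-\nu_t$ is a non-zero rational function, the two sides agree. \qed

\subsection{Proof of Theorem~\ref{Thm:4}}

Let $z_i>0$ for $i\in S$. For an $S$-tree, let ${\bf v}_i(y)$ be the list ${\bf v}_i$ in which each $v_{ij}$ is replaced by $v_{ij}(y)$. Let $a_i(y)$ be minus the sum of the first coordinates of the vectors in this list. We define
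$$
\widetilde F_g=\exp\Bigl(-\sum_{i\in S}\frac{a_i^2}{2z_i}\Bigr)F_g
$$
and
$$
X_g=\sum_{S\text{-trees}}\;\sum_{\sum g_i=g}\;\int
\prod_{i\in S}e^{-a_i(y)^2/2z_i}\,V_{g_i}\bigl({\bf v}_i(y);z_i\bigr)
\prod_{\substack{i\sim j\\ i<j}}y_{ji}\,dy_{ji},
$$
where the domain of integration is given by $y_{ji}\ge a_{ji}$ for all edges with $i<j$.

The numbers $a_i(y)$ determine~$y$, as one sees by removing the leaves of the tree one at a time. Hence each integrand is a polynomial times a non-degenerate Gaussian, and it is absolutely integrable over the whole $y$-space.

The theorem is the case $S=\{1,\dots,n\}$ of the following statement.

\begin{proposition}
We have $\widetilde F_g=X_g$.
\end{proposition}

\paragraph{Proof.} For $|S|=1$ this is the definition of~$V_g$. Otherwise let $s$ be the smallest element of~$S$, let $t$ be any other element, and let $\partial=\partial/\partial a_s-\partial/\partial a_t$.

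\paragraph{The derivatives agree.} Lemma~\ref{Lem:move} can be rewritten as
$$
\partial\widetilde F_g=-\sum_{s\in I,\;t\in J}\;\sum_{g_1+g_2=g}a_I\,\widetilde F^I_{g_1}\widetilde F^J_{g_2}.
$$
The integrands in $X_g$ do not depend on $a_s$ and~$a_t$, so $\partial$ acts only on the lower limits of integration. The limit $a_{ji}$ of an edge is constant unless the edge lies on the path from $s$ to~$t$.

Consider an edge $\{i,j\}$ of this path, with $i<j$, and let $I\ni s$ be the part that it cuts off. If $i\in I$, then $a_{ji}=a_I$ and $\partial a_{ji}=1$. If $j\in I$, then $a_{ji}=-a_I$ and $\partial a_{ji}=-1$. In both cases differentiation sets $y_{ji}=a_{ji}$ in the vertex factors and replaces $y_{ji}\,dy_{ji}$ by~$-a_I$. The remaining integral is the product of the integrals of the two trees obtained by cutting the edge. By the cutting bijection and the induction hypothesis, $\partial X_g=\partial\widetilde F_g$.

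\paragraph{The limits agree.} Replace $(a_s,a_t)$ by $(a_s+x,a_t-x)$ and let $x\to+\infty$. Then $\widetilde F_g\to0$, because $F_g$ is polynomial in~$x$.

In every tree, the first edge $\{s,j\}$ of the path from $s$ to~$t$ satisfies $s<j$. Its lower limit $a_{js}$ therefore tends to $+\infty$. The integrand is absolutely integrable and does not depend on~$x$, so $X_g\to0$.

Thus $\widetilde F_g-X_g$ is independent of~$x$ and tends to zero, which proves the proposition and Theorem~\ref{Thm:4}. \qed

\end{document}
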